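\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bF}{\boldsymbol{f}}
\newcommand{\bk}{\boldsymbol{\hat{k}}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bdB}{\boldsymbol{\mathcal{B}}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\title{Stretching controlled by folding: a one-scalar singularity criterion\\ for the three-dimensional Euler \& Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gibbon \& Holm proposed the vector $\bdB=\nabla q\times\nabla\theta$, where $q$ is the potential vorticity, as a flow diagnostic because it obeys the vortex stretching equation. Here that identity is turned into an a priori estimate and into a necessary and sufficient condition for a singularity. The scalar $\theta$ may be the potential temperature of a stratified, rotating Euler flow or a passive dye, and it is taken to have no critical points initially. Both $\bdB$ and the vorticity are shown to grow at most double exponentially for as long as $\nabla\theta$ stays bounded in $C^{\alpha}$, for some $\alpha>1/2$, and bounded away from zero. Nothing is assumed about the size of the velocity, the vorticity or the pressure. A singularity forms if and only if a fixed power of the running maximum of these norms of $\theta$ fails to be integrable in time. Any one such dye therefore detects every Euler singularity. A regularity criterion in terms of $\theta$ alone is also proved for the stratified Navier-Stokes equations.
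\end{abstract}

\section{Introduction}\label{intro}

This paper asks whether the shape of one family of material surfaces can control vortex stretching in three dimensions. Following Kurgansky \& Tatarskaya (1987), Gibbon \& Holm (2010a,b) studied the vector $\bdB=\nabla q\times\nabla\theta$ built from an advected scalar $\theta$ and its potential vorticity $q$. They showed that it satisfies a stretching and folding equation in Euler flow and, formally, in Navier-Stokes flow, and they suggested using it in searches for singularities. Their results are identities, which neither bound $\bdB$ nor say that a singularity must be visible in $\theta$ or $q$. Gibbon \& Titi (2013) later proved that the formation of a null point of $\bdB$ implies a singularity. The result here goes in the opposite direction: a singularity cannot form unless $\theta$ itself degenerates.

The level surfaces of $\theta$ will be called \emph{isentropes}, whether $\theta$ is active or passive. In \S\ref{Beq} the equations for $\bdB$ and for the vorticity are written in terms of one matrix, and the main result, Theorem \ref{main}, is stated. Its proof has two parts. In \S\ref{vel} the velocity is bounded in terms of $\theta$ and the initial data. In \S\ref{stretch} the velocity gradient within an isentrope is shown to be a time derivative of a H\"older function, apart from a controlled remainder, and this limits the stretching. Viscous flow is treated in \S\ref{NS}.

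All fields are $C^\infty$. The velocity $\bu$ and the pressure $p$ are periodic on $\mathcal V=[0,1]^3$. Since a periodic scalar always has critical points, $\theta$ is given a mean gradient,
\[
\theta=x_3+\vartheta ,\qquad \vartheta\ \mbox{periodic}.
\]
With $D/Dt=\partial_t+\bu\cdot\nabla$, and with $\bk$ the vertical unit vector, the stratified, rotating Euler equations are
\begin{equation}\label{euler}
\frac{D\bu}{Dt}=-\nabla p+\bF,\qquad \frac{D\theta}{Dt}=0,\qquad \dv\bu=0,\qquad
\bF=-2\Omega\,\bk\times\bu-a_0\vartheta\,\bk .
\end{equation}
The hydrostatic part of the buoyancy has been absorbed in $p$. The constants $\Omega$ and $a_0$ are arbitrary, and $\Omega=a_0=0$ gives the Euler equations with a passive scalar. The means of $\vartheta$ and $u_3$ are taken to be zero. This can be arranged by using a vertically moving frame and adding a constant to $\theta$. The vorticity is $\bom=\curl\bu$. The following form of the theorem of Beale, Kato \& Majda (1984) will be used.

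\begin{theorem}\label{BKM}
A smooth solution of \eqref{euler} on $[0,T)$, $T<\infty$, extends smoothly beyond $T$ if
$\int_0^T(\|\bom\|_\infty+\|\nabla\theta\|_\infty)\,dt<\infty$.
\end{theorem}

\noindent As usual, this follows for $X=\|\bu\|_{H^s}+\|\vartheta\|_{H^s}$, $s\ge3$, from the inequalities $\dot X\le C(1+\|\nabla\bu\|_\infty+\|\nabla\theta\|_\infty)X$ and $\|\nabla\bu\|_\infty\le C+C\|\bom\|_\infty\log(e+X)$.

\medskip\noindent
\textbf{Remarks.} (i) In two dimensions the vorticity can be dropped from this criterion (Chae \& Nam, 1997). In three dimensions it cannot simply be dropped, because a constant $\theta$ sees nothing of the flow. The aim of this paper is to remove it when $\theta$ has no critical points.

\smallskip\noindent
(ii) Other three-dimensional criteria place conditions on the velocity and the vortex lines (Constantin, Fefferman \& Majda, 1996; Deng, Hou \& Yu, 2005), on the pressure Hessian (Chae \& Constantin, 2021), on the gradient of all three Lagrangian labels (Constantin, 2001), or on the stretching of three material directions (Huang, 2026). For two-dimensional flow of variable density, Fanelli (2025) needs only the derivative of the velocity along level lines of the density. I know of no earlier three-dimensional Euler criterion that involves only one advected scalar.

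\smallskip\noindent
(iii) Singularities from smooth periodic data have recently been constructed by Alp\"oge, Buckmaster \& Coiculescu (2026); see also OpenAI (2026) and Zheng (2026). These constructions are not used in the proofs below.

\section{The $\bdB$ equation for the stratified, rotating Euler equations}\label{Beq}

\subsection{A splitting of the velocity gradient}

Write
\[
\bg=\nabla\theta,\qquad \bn=\bg/|\bg|,\qquad P=\mathrm{Id}-\bn\otimes\bn,\qquad w=\bu\cdot\bg,\qquad (\nabla\bu)_{ij}=\partial_ju_i ,
\]
and let $\bom_{rot}=\bom+2\Omega\bk$, $q=\bom_{rot}\cdot\bg$ and $\bdB=\nabla q\times\bg$. The vorticity equation, the theorem of Ertel (1942) and the stretching equation for $\bdB$ read
\begin{equation}\label{known}
\frac{D\bom_{rot}}{Dt}=(\nabla\bu)\,\bom_{rot}+a_0\bk\times\bg,\qquad \frac{Dq}{Dt}=0,\qquad \frac{D\bdB}{Dt}=(\nabla\bu)\,\bdB .
\end{equation}
Moreover $\dot\bg:=D\bg/Dt=-(\nabla\bu)^{T}\bg$, so a smooth flow creates no critical points of $\theta$. Define
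\begin{equation}\label{Adef}
Q=P(\nabla\bu)P,\qquad \sA=Q+\bn\otimes P(\nabla\bu)^T\bn+\big((\nabla\bu)^T\bn\big)\otimes\bn .
\end{equation}
Since $(\nabla\bu-(\nabla\bu)^T)\bn=\bom\times\bn$, we have
\begin{equation}\label{split}
\nabla\bu=\sA+(\bom\times\bn)\otimes\bn .
\end{equation}
Now $\bdB\cdot\bn=0$ and $\bom_{rot}\cdot\bn=q/|\bg|$, so \eqref{known} becomes
\begin{equation}\label{odes}
\frac{D\bdB}{Dt}=\sA\bdB,\qquad
\frac{D\bom_{rot}}{Dt}=\sA\,\bom_{rot}+\frac{q}{|\bg|}\,\bom\times\bn+a_0\bk\times\bg ,
\end{equation}
where
\begin{equation}\label{Aform}
\sA=Q-|\bg|^{-1}\big(\bn\otimes P\dot\bg+\dot\bg\otimes\bn\big).
\end{equation}
The shear across the isentropes has therefore left the equation for $\bdB$, and it enters the vorticity equation only with the conserved factor $q$. What has to be estimated is the two-dimensional block $Q$.

\subsection{The main estimate}

Let $[\,\cdot\,]_\alpha$ be the spatial H\"older seminorm. The folding of the isentropes and the loss of stratification are measured together by
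\begin{equation}\label{Kdef}
K(t)=2+\sup_{0\le s\le t}\Big\{[\nabla\theta(\cdot,s)]_\alpha+\big\|\,|\nabla\theta(\cdot,s)|^{-1}\big\|_\infty\Big\}.
\end{equation}

\begin{theorem}\label{main}
For each $\alpha\in(\frac12,1)$ there is an exponent $m=m(\alpha)$ with the following property. Let $(\bu,\theta)$ be a smooth solution of \eqref{euler} on $[0,T)$ such that $\theta(\cdot,0)$ has no critical points. Then, for all $t<T$,
\begin{equation}\label{bound}
\|\bdB(\cdot,t)\|_\infty+\|\bom(\cdot,t)\|_\infty\le K(t)^m\exp\exp\Big(C+C\int_0^tK(s)^m\,ds\Big),
\end{equation}
where $C$ depends only on $\alpha$, $\Omega$, $a_0$ and the initial data. If $T<\infty$, the solution extends smoothly beyond $T$ if and only if
\begin{equation}\label{crit}
\int_0^TK(t)^m\,dt<\infty .
\end{equation}
\end{theorem}

\noindent
\textbf{Remarks.} (i) At a singular time $T$ the theorem gives $\limsup_{t\to T}(T-t)^{\lambda}K(t)=\infty$ for every $\lambda<1/m$. Thus either the $C^\alpha$ seminorm of $\nabla\theta$ or the reciprocal of $\min|\nabla\theta|$ grows at an algebraic rate along a sequence of times.

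\smallskip\noindent
(ii) In the passive case one may always start from $\theta=x_3$. No genericity is required, and the isentropes are allowed to overturn.

\smallskip\noindent
(iii) When $K$ is bounded, \eqref{bound} is a double exponential bound. For a planar flow with $\theta\equiv x_3$ the function $K$ is constant and $|\bdB|$ is the modulus of the vorticity gradient. The theorem then reduces to the classical two-dimensional estimate, which goes back to Wolibner (1933).

\smallskip\noindent
(iv) Recovering a flow from $q$ and $\theta$ is the idea of the invertibility principle (Hoskins, McIntyre \& Robertson, 1985), although no balance condition is imposed here. Propagating regularity only along a family of curves or surfaces is familiar from vortex patches (Chemin, 1993). Estimating time derivatives scale by scale while following the flow is in the spirit of Isett (2013). The last step uses the integral inequality of Young (1936).

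\section{The velocity on an isentrope}\label{vel}

\subsection{Conventions}

Fix $\frac12<\gamma<\beta<\alpha$ and put $\delta=(\alpha-\beta)/2$. Let $t_*\le1$ be a time up to which local existence theory bounds the solution in terms of the data. Only times beyond $t_*$ need to be considered, so fix $t_1\in[t_*,T)$, work on $[0,t_1]$ and write $K=K(t_1)$.

Throughout \S\ref{vel} and \S\ref{stretch}, both $a\lesssim b$ and $a=O(b)$ mean $|a|\le CK^mb$. Here $C$ and $m$ have the dependence stated in Theorem \ref{main} and may increase from line to line. A small parameter that is chosen to absorb such a constant has reciprocal $\lesssim1$.

Let $[\bu]_{\beta,\theta}$ be the supremum of $|\bu(\bx)-\bu(\bx')|/|\bx-\bx'|^\beta$ over pairs of points on the same isentrope. The quantity to be estimated is
\begin{equation}\label{Mdef}
M=M(t_1)=1+\sup_{t\le t_1}\big\{\|\bu\|_\infty+[w]_\beta+[\bu]_{\beta,\theta}\big\}.
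\end{equation}
It is finite because the solution is smooth on $[0,t_1]$. It contains no information on how the tangential velocity varies from one isentrope to the next.

The mean of $\bg$ is $\bk$, so $\|\bg\|_\infty+\|\vartheta\|_\infty\lesssim1$. The quantities $\|\bu\|_2^2-a_0\|\vartheta\|_2^2$ and $\|q\|_\infty$ are conserved. Hence
\begin{equation}\label{basic}
\|\bu\|_2+\|w\|_2+\|\bom\cdot\bg\|_\infty\lesssim1,\qquad \|\bF\|_\infty\lesssim M .
\end{equation}

In dimension $d=2$ or $3$, let $\phi$ be a smooth radial function of integral one supported in the unit ball. For any function $\Phi$ write $\Phi_\ell=\ell^{-d}\Phi(\cdot/\ell)$. The function $\psi=\phi_{1/2}-\phi$ is radial with integral zero. By Newton's theorem $\psi=\Delta\Psi$, where $\Psi$ is also smooth, radial and supported in the unit ball. For continuous $F$,
\begin{equation}\label{tele}
F=\phi_\rho*F+\sum_{\ell=\rho,\,\rho/2,\,\rho/4,\dots}\psi_\ell*F .
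\end{equation}
If $J$ is a time interval of length $\tau$ containing $t_0$, then for any smooth $j$
\begin{equation}\label{LK}
|j(t_0)|\le\frac1\tau\Big|\int_Jj\,dt\Big|+\sup_{t\in J}|j(t)-j(t_0)| .
\end{equation}
This is the elementary form of the Landau--Kolmogorov inequality. Such an interval can be found inside $[0,t_1]$ whenever $\tau\le t_*$.

Finally, $\partial_t\theta=-w$. Comparing $\bg$ with $\phi_\ell*\bg$, and using either $[w]_\beta\le M$ or $\|w\|_2\lesssim1$, gives
\begin{equation}\label{gtime}
|\bg(\bx,t)-\bg(\bx,t')|\lesssim\ell^\alpha+|t-t'|\min\{M\ell^{\beta-1},\,\ell^{-5/2}\},\qquad 0<\ell\le1 .
\end{equation}

\subsection{Isentropic coordinates}

Given $(\bx_0,t_0)$, put $\bg_0=\bg(\bx_0,t_0)$. Take Cartesian coordinates $(y,z)\in\mathbb R^2\times\mathbb R$ with origin at $\bx_0$ and with the $z$-axis along $\bg_0$. By \eqref{gtime},
\[
|\bg-\bg_0|\lesssim\rho^\beta\qquad\mbox{when}\qquad |y|,|z|\le4\rho,\quad |t-t_0|\le\rho/M,\quad \rho\le1 .
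\]
Fix $r\le t_*/100$, with $1/r\lesssim1$, so small that for $\rho=r$ this difference is always at most $|\bg_0|/100$.

Let $\Sigma(t)$ be the isentrope that passes through $\bx_0$ at time $t_0$. The particle starting from $\bx_0$ stays on $\Sigma(t)$ and moves a distance at most $M|t-t_0|$. So for $|t-t_0|\le r/M$ the surface meets the cylinder $|y|,|z|\le4r$ in a graph $z=\eta(y,t)$ over the whole disc. On this graph write $\bu=(V,W)$ and define, as functions of $(y,t)$,
\[
h=1/\partial_z\theta,\qquad Y=V+W\nabla\eta,\qquad \zeta=h\,\bom\cdot\bg .
\]
With $h_0=1/|\bg_0|$, and with H\"older seminorms taken in $y$, we have
\begin{equation}\label{chart1}
[\nabla\eta]_\alpha+[h]_\alpha+|\zeta|\lesssim1,\qquad [V]_\beta+[W]_\beta+[Y]_\beta\lesssim M,\qquad \nabla\eta(0,t_0)=0,
\end{equation}
\begin{equation}\label{chart2}
|\nabla\eta|+|h-h_0|\lesssim\rho^\beta\qquad\mbox{for}\quad|y|\le4\rho,\quad|t-t_0|\le\rho/M,\quad\rho\le r .
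\end{equation}

By incompressibility, the flow carries the surface measure $d\mu=dS/|\bg|=h\,dy$. The one-form $\bu^\flat=\bu\cdot d\bx$ restricts to $Y\cdot dy$ on $\Sigma$ and satisfies
\begin{equation}\label{kelvin}
(\partial_t+\mathcal L_{\bu})\,\bu^\flat=d\big(\tfrac12|\bu|^2-p\big)+\bF^\flat .
\end{equation}
With $(a_1,a_2)^\perp=(-a_2,a_1)$, the equations on the graph are therefore
\begin{gather}
\partial_t\eta=W-V\cdot\nabla\eta=hw,\qquad \partial_th+\dv(hV)=0,\qquad \curl Y=\zeta,\label{mass}\\
\partial_tY+\nabla\big(p+V\cdot Y-\tfrac12|\bu|^2\big)=-\zeta V^\perp+\bF_y+f_z\nabla\eta=O(M).\label{mom}
\end{gather}
No derivative across the isentropes appears in \eqref{mom}.

\subsection{The pressure and the small scales}

Although $M$ allows the velocity to be almost discontinuous across isentropes, it controls the pressure in every direction.

\begin{lemma}\label{press}
$[p]_\beta\lesssim M^2$.
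\end{lemma}

\begin{proof}
Let $\Phi$ be $\Psi$ or one of its first derivatives ($d=3$), and let $\ell\le r$. We show that
\begin{equation}\label{pclaim}
|\ell^2\,\Phi_\ell*\Delta p|\lesssim M^2\ell^\beta .
\end{equation}
Use the coordinates centred at the point $\bx_0$ in question. Let $\tilde\bu$ be $\bu$ with the constant $u_z(\bx_0)$ subtracted from its $z$-component. Then $\Delta p=-\partial_i\partial_j(\tilde u_i\tilde u_j)+\dv\bF$, and the last term contributes $O(M\ell)$. In the ball of radius $\ell$ about $\bx_0$,
\[
|\bg_0|\,|\tilde u_z|\le|w-w(\bx_0)|+|\bg-\bg_0|\,|\bu|\lesssim M\ell^\beta .
\]
So the terms in which $i$ or $j$ is the $z$-index satisfy \eqref{pclaim}.

Let $a,b$ be $y$-indices. Each point of the ball lies on the same isentrope as a point of the $z$-axis at distance at most $3\ell$ from it. Hence $u_au_b=F(\theta)+O(M^2\ell^\beta)$ in the ball, for a continuous function $F$ with $|F|\le M^2$. Put $\chi=\ell^2\partial_b\Phi_\ell(-\,\cdot\,)$, so that $\|\nabla\chi\|_{L^1}\le C$. A Jacobian with one compactly supported entry has integral zero, so
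\[
\int F(\theta)\,(\partial_z\theta\,\partial_a\chi-\partial_a\theta\,\partial_z\chi)\,d\bx=0 .
\]
Since $\partial_z\theta=|\bg_0|+O(\ell^\alpha)$ and $\partial_a\theta=O(\ell^\alpha)$, it follows that $\int F(\theta)\,\partial_a\chi\,d\bx=O(M^2\ell^\alpha)$. This proves \eqref{pclaim}.

Thus $|\psi_\ell*p|+\ell|\nabla\psi_\ell*p|\lesssim M^2\ell^\beta$ for $\ell\le r$. Also, taking $p$ to have mean zero, $\|\nabla\phi_r*p\|_\infty\lesssim\|p\|_2\lesssim M^2$. Summing \eqref{tele} gives the lemma.
\end{proof}

The next step compares two facts. The time integral of a small-scale velocity fluctuation is small, because the isentropes are regular. Its time derivative is bounded by the momentum equation. Inequality \eqref{LK} then shows that the fluctuation itself is small.

\begin{lemma}\label{small}
$M\lesssim1+\sup_{t\le t_1}\|\bu\|_\infty$.
\end{lemma}

\begin{proof}
For a length $\ell\le r$, let $J$ be an interval of length $\tau=\ell^{1+\delta}/M$ containing $t_0$. Note that
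\begin{equation}\label{balance}
\ell^{1+\alpha}/\tau=\tau M^2\ell^{\beta-1}=M\ell^{\beta+\delta}.
\end{equation}

\emph{The normal velocity.} By \eqref{gtime}, $w=\bg_0\cdot\bu+O(M\ell^{\beta+\delta})$ in the ball of radius $\ell$ about $\bx_0$, for all $t\in J$. Let $j(t)=\psi_\ell*(\bg_0\cdot\bu)(\bx_0,t)$. Then
\[
j=-\partial_t(\psi_\ell*\theta)+O(M\ell^{\beta+\delta}),\qquad \psi_\ell*\theta=O(\ell^{1+\alpha}),
\]
the latter because $\psi$ annihilates affine functions. Since $\dv\bu=0$,
\[
\partial_t(\bg_0\cdot\bu)=-\dv\big\{\bu\,[\bg_0\cdot\bu-w(\bx_0,t)]\big\}-\bg_0\cdot\nabla p+\bg_0\cdot\bF .
\]
The square bracket is $O(M\ell^\beta)$ in the ball. With Lemma \ref{press} this gives $|\dot j|\lesssim M^2\ell^{\beta-1}$. By \eqref{LK} and \eqref{balance}, $|\psi_\ell*w|\lesssim M\ell^{\beta+\delta}$ at $(\bx_0,t_0)$, and hence everywhere.

Now let $|\bx-\bx'|=\rho^{1+\delta}$ with $\rho\le r$. Using \eqref{tele} and $|\nabla\phi_\rho*w|\lesssim M\rho^{\beta-1}$, we find
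\begin{equation}\label{wgain}
|w(\bx)-w(\bx')|\lesssim M\rho^{\beta+\delta}=M|\bx-\bx'|^{\beta+\delta'},\qquad \delta'=\frac{\delta(1-\beta)}{1+\delta}>0 .
\end{equation}

\emph{The tangential velocity.} Suppose in addition that $\bx$ and $\bx'$ lie on the same isentrope at time $t_0$, and centre the coordinates at $(\bx,t_0)$. Take $|y|\le\rho$ and $\ell\le\rho$, and use the two-dimensional kernels. From $\Delta Y=\nabla\dv Y+\nabla^\perp\zeta$,
\[
\psi_\ell*Y=j+O(\ell),\qquad j(t):=(\nabla^2\Psi)_\ell*Y(y,t).
\]
By \eqref{mom}, \eqref{chart1} and Lemma \ref{press}, $|\dot j|\lesssim M^2\ell^{\beta-1}$. Next consider
\[
Y-hV/h_0=W\nabla\eta+(1-h/h_0)V .
\]
By \eqref{chart1} and \eqref{chart2}, for $t\in J$ its oscillation over the disc of radius $\ell$ about $y$ is $O(M\ell^\alpha+M\ell^\beta\rho^\beta)=O(M\ell^\beta\rho^\delta)$. The kernel $\nabla^2\Psi$ has integral zero, so \eqref{mass} yields
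\[
j=-h_0^{-1}\,\partial_t\big[\ell\,(\nabla\Psi)_\ell*h\big]+O(M\ell^\beta\rho^\delta).
\]
The square bracket is $O(\ell^{1+\alpha})$. Hence \eqref{LK} and \eqref{balance} give $|\psi_\ell*Y|\lesssim M\ell^\beta\rho^\delta$ at time $t_0$. Summing as before, the values of $Y$ at $\bx$ and $\bx'$ differ by $O(M\rho^{\beta+\delta})$.

At both points $V=Y+O(M|\bx-\bx'|^\alpha)$ and $W=h_0w+O(M|\bx-\bx'|^\alpha)$. So \eqref{wgain} also holds with $\bu$ in place of $w$, for such pairs of points.

Choose $d_0$, with $1/d_0\lesssim1$, so that both H\"older quotients in \eqref{Mdef} are at most $M/4$ when $|\bx-\bx'|\le d_0$. At larger separations they are $\lesssim\|\bu\|_\infty$. The lemma follows.
\end{proof}

\subsection{The large scales}

The energy does not bound the velocity on a single isentrope, because a fast thin jet costs little energy. Such a jet is excluded by using the isentrope as a whole.

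Regard $\theta$ as a function on $\mathbb T^2\times\mathbb R$. It is proper and has no critical points, so $\mathbb T^2\times\mathbb R$ is diffeomorphic to $\Sigma\times\mathbb R$ for each isentrope $\Sigma$. The horizontal projection $\Sigma\to\mathbb T^2$ is therefore a homotopy equivalence. In particular $\Sigma$ is compact and connected, the forms $dx_1$ and $dx_2$ span its first cohomology, and $\int_\Sigma dx_1\wedge dx_2=\pm1$. Define its two mean circulations by
\[
\Gamma_i=\int_\Sigma\bu^\flat\wedge dx_i,\qquad i=1,2,
\]
and let $\Gamma^*(t)$ be the supremum of $|\Gamma|$ over all isentropes and all times up to $t$.

The surface $\Sigma$ lies in a slab of thickness $O(1)$. It is therefore covered by $O(1)$ coordinate discs $|y|<r$, and there is a subordinate partition of unity with gradients $O(1)$. Its area is $O(1)$. If two of the discs meet, their doubles overlap in an area of at least a fixed multiple of $r^2$. Chaining the Poincar\'e inequalities of the doubled discs gives
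\begin{equation}\label{poinc}
\|\chi-\bar\chi\|_{L^2(\Sigma)}\lesssim\|\nabla_\Sigma\chi\|_{L^2(\Sigma)} ,
\end{equation}
where $\bar\chi$ is the mean of $\chi$.

\begin{lemma}\label{large}
For all $t<T$, $\ M(t)\le K(t)^m\exp\big(C+C\int_0^tK^m\,ds\big)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the flow on $\Sigma$ is nearly incompressible when $M$ is large.} Let $\bv=P\bu$. We show that every smooth function $\chi$ on $\Sigma(t_0)$ satisfies
\begin{equation}\label{weakdiv}
\Big|\int_\Sigma\bv\cdot\nabla_\Sigma\chi\,d\mu\Big|\lesssim M^{23/24}\,\|\nabla_\Sigma\chi\|_{L^2(\Sigma)} .
\end{equation}
Mollifying at the scale $\ell=M^{-1/2}$ gives
\begin{equation}\label{wsup}
\|w\|_\infty\lesssim M\ell^\beta+\ell^{-3/2}\lesssim M^{3/4}.
\end{equation}
Work in one chart, with $|y|\le r$, and on an interval $J\ni t_0$ of length $\epsilon/M$, where $\epsilon\le r$. By \eqref{gtime} with $\ell=M^{-1/3}$, the value of $\bg$ at a fixed point changes by $O(M^{-1/6})$ during $J$. By \eqref{mass} and \eqref{wsup}, $\eta$ changes by $O(M^{-1/4})$. So $h$ and $\nabla\eta$ change by $O(M^{-1/8})$. Mollifying \eqref{mom} at the scale $\epsilon$ shows that $Y$ changes by $O(M\epsilon^\beta)$.

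The $y$-component of $\bv$ is
\[
\tilde V=(\mathrm{Id}+\nabla\eta\otimes\nabla\eta)^{-1}Y=V+O(M^{3/4}).
\]
It follows that $h\tilde V$ changes by $O(M\epsilon^\beta+M^{7/8})$ during $J$. If $\chi(y)$ is supported in $|y|<r$, then \eqref{mass} gives
\[
\int_J\!\int hV\cdot\nabla\chi\,dy\,dt=\Big[\int h\chi\,dy\Big]_{\partial J}=O\big(M^{-1/8}\|\chi\|_{L^1}\big).
\]
By \eqref{LK}, at time $t_0$,
\[
\Big|\int_\Sigma\bv\cdot\nabla_\Sigma\chi\,d\mu\Big|=\Big|\int h\tilde V\cdot\nabla\chi\,dy\Big|\lesssim\big(M^{7/8}/\epsilon+M\epsilon^\beta\big)\|\chi\|_{W^{1,1}} .
\]
With $\epsilon=rM^{-1/12}$ the bracket is $O(M^{23/24})$. The partition of unity and \eqref{poinc} now give \eqref{weakdiv}.

\emph{Step 2: inversion on $\Sigma$.} The curl of $\bv$ on $\Sigma$ is $\bom\cdot\bn=O(1)$, and it has mean zero. Solve $\Delta_\Sigma\tilde\chi=\bom\cdot\bn$. By \eqref{poinc}, $\|\nabla_\Sigma\tilde\chi\|_{L^2(\Sigma)}\lesssim1$. The form $\bv^\flat-*\,d\tilde\chi$ is closed, so
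\[
\bv^\flat=d\chi+*\,d\tilde\chi+c_1\,dx_1+c_2\,dx_2
\]
for some function $\chi$ and constants $c_1,c_2$. Taking the wedge product with $dx_i$ and integrating shows that $|c_1|+|c_2|\lesssim1+|\Gamma|$. Thus $\bv=\nabla_\Sigma\chi+\bv'$ with $\|\bv'\|\lesssim1+|\Gamma|$, where $\|\cdot\|$ is the norm of $L^2(\Sigma)$. By \eqref{weakdiv},
\[
\|\bv\|^2\lesssim\int_\Sigma|\bv|^2d\mu\lesssim M^{23/24}\big(\|\bv\|+\|\bv'\|\big)+\|\bv\|\,\|\bv'\| .
\]
Together with \eqref{wsup}, this gives $\|\bu\|\lesssim M^{23/24}+|\Gamma|$.

For $\ell\le r$, averaging over a disc gives $\sup_\Sigma|\bu|\lesssim M\ell^\beta+\ell^{-1}\|\bu\|$. Lemma \ref{small} therefore implies
\[
M\lesssim M\ell^\beta+\ell^{-1}\big(M^{23/24}+\Gamma^*(t_1)\big).
\]
Choose $\ell$, with $1/\ell\lesssim1$, to absorb the first term, and then absorb the power $M^{23/24}$. The result is
\begin{equation}\label{MGamma}
M(t_1)\le CK(t_1)^m\big(1+\Gamma^*(t_1)\big).
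\end{equation}

\emph{Step 3: the circulations.} By \eqref{kelvin} and Stokes' theorem, on a material surface $\Sigma$,
\[
\dot\Gamma_i=\int_\Sigma\bF^\flat\wedge dx_i+\int_\Sigma\bu^\flat\wedge du_i=\int_\Sigma\bF^\flat\wedge dx_i+\int_\Sigma u_i\,\bom\cdot\bn\,dS=O(M).
\]
Since $t_1\ge t_*$ is arbitrary, \eqref{MGamma} gives $\Gamma^*(t)\le C+C\int_0^tK^m(1+\Gamma^*)\,ds$, with a larger $m$. Gronwall's inequality and \eqref{MGamma} complete the proof.
\end{proof}

\section{Stretching along a particle path}\label{stretch}

\subsection{The velocity gradient within an isentrope}

The block $Q$ cannot be bounded pointwise by $M$, since $M$ controls less than one derivative of $\bu$. Its time integral along a path is much better behaved. The reason is that, at each scale, the part of $Q$ not determined by $q$ is to leading order the rate of change of a second moment of the measure $\mu$ about the particle.

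Fix a particle path $\bx(t)$. In this section $\bg$, $\bn$, $P$ and $Q$ are evaluated on the path, and a dot is the derivative along it.

\begin{lemma}\label{strain}
There are smooth matrix functions $E$ and $R$ on $[0,t_1]$ such that
\begin{equation}\label{Qform}
Q=-|\bg|\,P\dot EP+R,\qquad |R(t)|\lesssim M+\log\big(e+\|\bdB(\cdot,t)\|_\infty\big),
\end{equation}
and, whenever $\sigma:=M|t-t'|\le1$,
\begin{equation}\label{Ehold}
|E(t)-E(t')|+|\bg(t)-\bg(t')|\lesssim\sigma^\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Take the two-dimensional kernels $\phi$, $\psi$, $\Psi$ and extend them radially to $\mathbb R^3$. Let $\Sigma$ be the isentrope of the particle, and put $\xi=\bx-\bx(t)$ and $\bu_*=\bu(\bx(t),t)$. For $\ell\le r$ define
\[
G_\ell=-|\bg|\,\ell^{-3}\!\int_\Sigma(\bu-\bu_*)\otimes(\nabla\phi)(\xi/\ell)\,d\mu,\qquad
I_\ell=\ell^{-2}\!\int_\Sigma(\nabla^2\Psi)(\xi/\ell)\,d\mu .
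\]
Because the flow carries $\mu$,
\begin{equation}\label{Idot}
\dot I_\ell=\ell^{-3}\!\int_\Sigma(\bu-\bu_*)_i\,(\partial_i\nabla^2\Psi)(\xi/\ell)\,d\mu=O(M\ell^{\beta-1}).
\end{equation}

At a given time use the coordinates centred at the particle. Then $|\eta|\lesssim|y|^{1+\alpha}$ and $|\bg|h=1+O(|y|^\alpha)$. So for any fixed smooth $\Phi$ supported in the unit ball, and any function $F$ on $\Sigma$,
\begin{equation}\label{flat}
|\bg|\,\ell^{-2}\!\int_\Sigma F\,\Phi(\xi/\ell)\,d\mu=\ell^{-2}\!\int F\,\Phi(y/\ell,0)\,dy+O\Big(\ell^\alpha\sup_{|y|\le\ell}|F|\Big).
\end{equation}
Taylor expansion of $\bu$ in \eqref{flat} shows that $PG_\ell P\to Q$ as $\ell\to0$, uniformly on $[0,t_1]$.

Let $a,b$ be $y$-indices. Since $\Psi$ is even in $z$, the derivative $\partial_z\partial_a\partial_b\Psi$ vanishes on $z=0$. Formula \eqref{flat} therefore gives, with errors $O(M\ell^{\alpha+\beta-1})$,
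\begin{align*}
(G_{\ell/2}-G_\ell)_{ab}&\approx-\ell^{-3}\!\int\big(V_a-V_a(0)\big)\,(\partial_b\psi)(y/\ell)\,dy,\\
|\bg|\,(\dot I_\ell)_{ab}&\approx\ell^{-3}\!\int\big(V-V(0)\big)\cdot(\nabla\partial_a\partial_b\Psi)(y/\ell)\,dy .
\end{align*}
If $e_a$ is the $a$-th unit vector of the plane, then
\[
e_a\,\partial_b\psi=\nabla\partial_a\partial_b\Psi+\nabla^\perp\Phi^{ab},\qquad \Phi^{ab}:=(\nabla^\perp)_a\,\partial_b\Psi .
\]
On $|y|\le\ell$ we have $V=Y-W(0)\nabla\eta+O(M\ell^{\alpha+\beta})$. Constants and gradients integrate to zero against $\nabla^\perp\Phi^{ab}$. Adding the two formulae above and integrating by parts, we obtain
\[
\big(G_{\ell/2}-G_\ell+|\bg|\,\dot I_\ell\big)_{ab}=\ell^{-2}\!\int\zeta\,\Phi^{ab}(y/\ell)\,dy+O(M\ell^{\alpha+\beta-1}).
\]
The kernel $\Phi^{ab}$ has integral zero, and $\zeta=h(q-2\Omega\,\bk\cdot\nabla\theta)$. The gradient of $q$ along $\Sigma$ has modulus $|\bdB|/|\nabla\theta|$. Hence
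\begin{equation}\label{onescale}
\big|P\big(G_{\ell/2}-G_\ell+|\bg|\,\dot I_\ell\big)P\big|\lesssim M\ell^{\alpha+\beta-1}+\min\{1,\,\ell\|\bdB\|_\infty\}.
\end{equation}

Next apply \eqref{flat} with $F=1$. Only the $zz$-entry of $\int\nabla^2\Psi(y,0)\,dy$ is nonzero; call it $c_0$. Then
\[
I_\ell=c_0\,|\bg|^{-1}\bn\otimes\bn+E_\ell,\qquad |E_\ell|\lesssim\ell^\alpha .
\]
Since $P\bn=0$, the time derivative of the first term vanishes when multiplied by $P$ on both sides. Thus $P\dot I_\ell P=P\dot E_\ell P$.

Choose $\ell_0=2^{-i}r$ so small that $|PG_{\ell_0}P-Q|\le1$ on $[0,t_1]$. Let $E$ be the sum of the $E_\ell$ over $\ell=r,r/2,\dots,2\ell_0$. Now sum \eqref{onescale} over these scales. Because $\alpha+\beta>1$ and $|G_r|\lesssim M$, this gives \eqref{Qform}, with a bound independent of $\ell_0$.

Finally, \eqref{gtime} with $\ell=\sigma$ shows that $|\bg(t)-\bg(t')|\lesssim\sigma^\beta$. For $\ell\ge\sigma$, \eqref{Idot} then gives $|E_\ell(t)-E_\ell(t')|\lesssim\sigma\ell^{\beta-1}+\sigma^\beta\lesssim\sigma^\beta$. For $\ell<\sigma$ use $|E_\ell|\lesssim\ell^\alpha$. The sum over scales is $O(\sigma^\beta(1+|\log\sigma|))$, which proves \eqref{Ehold}.
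\end{proof}

\subsection{Proof of Theorem \ref{main}}

The inequality of Young (1936) states that, for $\gamma>\frac12$ and smooth functions $a,b$ on $[t',t]$,
\begin{equation}\label{young}
\Big|\int_{t'}^t\big(a(s)-a(t')\big)\,\dot b(s)\,ds\Big|\le C_\gamma\,[a]_\gamma\,[b]_\gamma\,|t-t'|^{2\gamma},
\end{equation}
where the seminorms are taken in time on that interval. Define
\[
N(t)=\sup_{s\le t}\max\big\{e,\,\|\bdB(\cdot,s)\|_\infty,\,\|\bom_{rot}(\cdot,s)\|_\infty\big\},\qquad L=M(t_1)+\log N(t_1).
\]
By \eqref{Aform} and Lemma \ref{strain}, each entry of $\sA-R$ is a sum of terms $a\dot b$. Here $a$ is a smooth function of $\bg$, and $b$ is an entry of $E$ or of $\bg$. So \eqref{Ehold} and \eqref{young} give
\begin{equation}\label{Aint}
\Big|\int_{t'}^t\sA\,ds\Big|\lesssim(L|t-t'|)^\gamma\qquad\mbox{when}\quad L|t-t'|\le1 .
\end{equation}

By \eqref{odes}, each of $Z=\bdB$ and $Z=\bom_{rot}$ satisfies an equation $\dot Z=\dot HZ+O(1)$ along the path, with $\dot H=\sA+O(1)$. The increments of $H$ obey the bound \eqref{Aint}. Consider an interval of length at most $\epsilon/L$, where $\epsilon\le1$, and let $Z_0$ be the value of $Z$ at its left end. Let $S$ be the supremum of $|Z(t)-Z(t')|/(L|t-t'|)^\gamma$ on this interval. A second use of \eqref{young} gives
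\[
S\lesssim1+\sup|Z|+\epsilon^\gamma S\lesssim1+|Z_0|+\epsilon^\gamma S .
\]
For a suitable $\epsilon$ with $1/\epsilon\lesssim1$ it follows that $|Z-Z_0|\le\epsilon^\gamma S\le\frac12(1+|Z_0|)$. This holds on every path, and $t_1\ge t_*$ is arbitrary. We have therefore shown that, for $t\ge t_*$,
\begin{equation}\label{double}
N(t)\le2N\big(t-1/\Lambda(t)\big),\qquad \Lambda(t):=CK(t)^m\big(M(t)+\log N(t)\big),
\end{equation}
where $C$ is taken large enough that $1/\Lambda\le t_*$.

Starting from $s_0=t$, put $s_{i+1}=s_i-1/\Lambda(s_i)$ until a time not exceeding $t_*$ is reached. The function $\Lambda$ is nondecreasing and at least one. At each step either $\int_{s_{i+1}}^{s_i}\Lambda\,ds\ge\frac12$ or $\Lambda(s_{i+1})<\frac12\Lambda(s_i)$. So there are at most $2\int_0^t\Lambda\,ds+\log_2\Lambda(t)$ steps, and \eqref{double} yields
\[
\log N(t)\le C+2\int_0^t\Lambda\,ds+\log\Lambda(t).
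\]
Now $\log\Lambda\le C+m\log K+\log M+\frac12\log N$. Inserting Lemma \ref{large} and increasing $m$ and $C$, we find
\[
\log N(t)\le m\log K(t)+\exp\Big(C+C\int_0^tK^m\,ds\Big)+C\int_0^tK^m\log N\,ds .
\]
Gronwall's inequality gives
\[
\log N(t)\le m\log K(t)+\exp\Big(C+C\int_0^tK^{m+1}\,ds\Big),
\]
which is \eqref{bound} after one more increase of $m$ and $C$.

If \eqref{crit} holds, then $\|\bom\|_\infty+\|\nabla\theta\|_\infty$ is bounded by a constant multiple of $K^m$ on $[0,T)$. Theorem \ref{BKM} then extends the solution. Conversely, if the solution is smooth up to and including $T$, then $\nabla\theta$ has no zero on $[0,T]$ and $K$ is bounded. \qed

\section{The stratified Navier-Stokes equations}\label{NS}

Now add viscosity $\nu>0$ and diffusivity $\kappa>0$, so that
\begin{equation}\label{nse}
\frac{D\bu}{Dt}=\nu\Delta\bu-\nabla p+\bF,\qquad\frac{D\theta}{Dt}=\kappa\Delta\theta,\qquad\dv\bu=0 .
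\end{equation}
The isentropes are no longer material. Gibbon \& Holm (2010a,b) restore a stretching equation for $\bdB$ by using the transport velocity of Haynes \& McIntyre (1987), which is obtained by dividing the flux of $q$ by $q$. That velocity is undefined where $q=0$. The argument below works with the flux itself and with the splitting \eqref{split}, and needs no such division.

\begin{theorem}\label{NSthm}
Let $(\bu,\theta)$ be a smooth solution of \eqref{nse} on $[0,T)$, $T<\infty$. If
\begin{equation}\label{NShyp}
\sup_{t<T}\Big\{\|\vartheta\|_{H^4}+\big\|\,|\nabla\theta|^{-1}\big\|_\infty\Big\}<\infty,
\end{equation}
then the solution extends smoothly beyond $T$.
\end{theorem}

\begin{proof}
Constants may now depend on the data, on $T$, $\nu$, $\kappa$ and on the bound \eqref{NShyp}. In particular $\nabla^2\theta$ and $\nabla\bn$ are bounded. The energy inequality gives $\bu\in L^\infty_tL^2_x\cap L^2_tH^1_x$.

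\emph{The potential vorticity.} Ertel's calculation gives
\[
\frac{Dq}{Dt}=\nu\,\bg\cdot\Delta\bom+\kappa\,\bom_{rot}\cdot\nabla\Delta\theta
=\nu\Delta q-2\nu\,\partial_j(\bom_{rot}\cdot\partial_j\bg)+(\nu+\kappa)\dv(\bom_{rot}\Delta\theta).
\]
Hence $\frac{d}{dt}\|q\|_2^2+\nu\|\nabla q\|_2^2\le C\|\bom_{rot}\|_2^2$. Thus $q\in L^\infty_tL^2_x$ and $\bdB\in L^2_tL^2_x$.

\emph{The normal velocity.} We have $\vartheta_t=\kappa\Delta\vartheta-w\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and
\[
\vartheta_{tt}=\kappa\Delta\vartheta_t-\bu_t\cdot\bg-\dv(\bu\,\vartheta_t).
\]
Both $\bu\otimes\bu$ and $\bu\,\vartheta_t$ lie in $L^2_tL^{3/2}_x\subset L^2_tH^{-1/2}_x$. Multiplication by $\bg\in H^3$ is bounded on $H^{-3/2}$. So $\bu_t$ and $\vartheta_{tt}$ lie in $L^2_tH^{-3/2}_x$.

Let $\mathcal M(t)\ge1$ be one plus the Hardy--Littlewood maximal function in time of $\|\vartheta_{tt}\|_{H^{-3/2}}$. Then $\mathcal M\in L^2(0,T)$. Let $\vartheta^\lambda$, $\lambda=1,2,4,\dots$, be the dyadic Fourier blocks of $\vartheta$. For $\tau\le T/2$, inequality \eqref{LK} gives
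\[
\|\vartheta^\lambda_t(t)\|_2\le C\big(\tau^{-1}\lambda^{-4}+\tau\lambda^{3/2}\mathcal M(t)\big).
\]
With $\tau=\frac T2\lambda^{-11/4}\mathcal M(t)^{-1/2}$ the right side is at most $C\lambda^{-5/4}\mathcal M(t)^{1/2}$. Summing over $\lambda$ shows that $\vartheta_t$, and therefore $w$, lies in $L^4_tH^1_x$. Since $(\nabla\bu)^T\bg=\nabla w-(\nabla^2\theta)\bu$, it follows that $(\nabla\bu)^T\bn\in L^4_tL^2_x$.

\emph{The block $Q$.} Regard $Q$ as a $2\times2$ matrix on the tangent plane. Its trace is $-\bn\cdot(\nabla\bu)^T\bn$, and
\[
|Q|^2=(\operatorname{tr}Q)^2+(\bom\cdot\bn)^2-2\det Q,\qquad
\det Q=\tfrac12\,\epsilon_{iab}\,\epsilon_{jcd}\,n_in_j\,\partial_cu_a\,\partial_du_b ,
\]
where all indices run from $1$ to $3$. One integration by parts gives $|\int_{\mathcal V}\det Q\,d\bx|\le C\|\bu\|_2\|\nabla\bu\|_2$. By \eqref{Adef},
\[
\|\sA\|_2^4\le C\big(1+\|q\|_2^4+\|(\nabla\bu)^T\bn\|_2^4+\|\nabla\bu\|_2^2\big)\in L^1(0,T).
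\]

\emph{The enstrophy.} By \eqref{split}, $\bom\cdot(\nabla\bu)\bom=\bom\cdot\sA\bom$. The integral of this is at most $C\|\sA\|_2\|\bom\|_2^{1/2}\|\nabla\bom\|_2^{3/2}$. Therefore
\[
\frac{d}{dt}\|\bom\|_2^2+\nu\|\nabla\bom\|_2^2\le C\big(1+\|\sA\|_2^4\big)\big(1+\|\bom\|_2^2\big).
\]
So $\bu$ and $\vartheta$ remain bounded in $H^1$ up to $T$. The local theory of strong solutions then continues the solution smoothly.
\end{proof}

\noindent
\textbf{Remarks.} (i) The proof belongs to the family of one-component criteria begun by Neustupa \& Penel (1999). The use of one component of velocity together with the same component of vorticity follows Chemin \& Zhang (2016), and time-dependent directions have been considered by Liu \& Zhang (2023). Those results assume a bound on the velocity component. Here the direction varies in space and time, and the bound is deduced from $\theta$.

\smallskip\noindent
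(ii) Condition \eqref{NShyp} is only sufficient, since a diffusing scalar can acquire critical points in a smooth flow. No attempt has been made to lower the exponent $4$.

\section{Conclusion}

In a three-dimensional Euler flow the stretching of $\bdB$ and of $\bom$ is limited by the geometry of a single foliation by material surfaces. While these surfaces remain $C^{1,\alpha}$ with $\alpha>\frac12$, in the sense of \eqref{Kdef}, and neither crowd together nor separate without bound, the flow obeys the same kind of double exponential estimate as a planar flow. The vector $\bdB$ is what closes the argument: it is the only gradient of $q$ that enters \eqref{Qform}, and it enters through a logarithm. For the numerical test of Gibbon \& Holm (2010b), this means that any one marker without critical points is enough in principle to decide whether a singularity forms. For the periodic singular solution of Alp\"oge, Buckmaster \& Coiculescu (2026), whose velocity stays bounded, it means that every such marker degenerates at an algebraic rate.

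The exponent $\frac12$ is used essentially in summing \eqref{onescale} and in Young's inequality. I have not shown that it is optimal, and the value of $m$ given by the proof is certainly large. Whether a singularity can form while $\nabla\theta$ stays nondegenerate and bounded in $C^\alpha$ for some $\alpha\le\frac12$ remains open.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Alp\"oge, L., Buckmaster, T. \& Coiculescu, M. P. (2026) Finite-time singularity formation for the three-dimensional Euler equations. arXiv:2611.26772.

Beale, J. T., Kato, T. \& Majda, A. (1984) Remarks on the breakdown of smooth solutions for the 3-D Euler equations. \emph{Commun. Math. Phys.} \textbf{94}, 61--66.

Chae, D. \& Constantin, P. (2021) Remarks on type I blow up for the 3D Euler equations and the 2D Boussinesq equations. arXiv:2103.10672.

Chae, D. \& Nam, H.-S. (1997) Local existence and blow-up criterion for the Boussinesq equations. \emph{Proc. Roy. Soc. Edinburgh A} \textbf{127}, 935--946.

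Chemin, J.-Y. (1993) Persistance de structures g\'eom\'etriques dans les fluides incompressibles bidimensionnels. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{26}, 517--542.

Chemin, J.-Y. \& Zhang, P. (2016) On the critical one component regularity for 3-D Navier-Stokes system. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{49}, 131--167.

Constantin, P. (2001) An Eulerian-Lagrangian approach for incompressible fluids: local theory. \emph{J. Amer. Math. Soc.} \textbf{14}, 263--278.

Constantin, P., Fefferman, C. \& Majda, A. (1996) Geometric constraints on potentially singular solutions for the 3-D Euler equations. \emph{Comm. Partial Diff. Eqns} \textbf{21}, 559--571.

Deng, J., Hou, T. Y. \& Yu, X. (2005) Geometric properties and nonblowup of 3D incompressible Euler flow. \emph{Comm. Partial Diff. Eqns} \textbf{30}, 225--243.

Ertel, H. (1942) Ein neuer hydrodynamischer Wirbelsatz. \emph{Meteorol. Z.} \textbf{59}, 277--281.

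Fanelli, F. (2025) Geometric blow-up criteria for the non-homogeneous incompressible Euler equations in 2-D. arXiv:2502.10024.

Gibbon, J. D. \& Holm, D. D. (2010a) The dynamics of the gradient of potential vorticity. \emph{J. Phys. A} \textbf{43}, 172001.

Gibbon, J. D. \& Holm, D. D. (2010b) Stretching and folding diagnostics in solutions of the three-dimensional Euler and Navier-Stokes equations. arXiv:1012.3597.

Gibbon, J. D. \& Titi, E. S. (2013) The 3D incompressible Euler equations with a passive scalar: a road to blow-up? \emph{J. Nonlinear Sci.} \textbf{23}, 993--1000.

Haynes, P. H. \& McIntyre, M. E. (1987) On the evolution of vorticity and potential vorticity in the presence of diabatic heating and frictional or other forces. \emph{J. Atmos. Sci.} \textbf{44}, 828--841.

Hoskins, B. J., McIntyre, M. E. \& Robertson, A. W. (1985) On the use and significance of isentropic potential vorticity maps. \emph{Quart. J. Roy. Met. Soc.} \textbf{111}, 877--946.

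Huang, H. (2026) Exact Lagrangian realization and robust strain sensing in incompressible flow. arXiv:2607.26895.

Isett, P. (2013) Regularity in time along the coarse scale flow for the incompressible Euler equations. arXiv:1307.0565.

Kurgansky, M. V. \& Tatarskaya, M. S. (1987) The potential vorticity concept in meteorology: a review. \emph{Izv. Atmos. Ocean. Phys.} \textbf{23}, 587--606.

Liu, Y. \& Zhang, P. (2023) On the one time-varying component regularity criteria for 3-D Navier-Stokes equations. arXiv:2312.03153.

Neustupa, J. \& Penel, P. (1999) Regularity of a suitable weak solution to the Navier-Stokes equations as a consequence of regularity of one velocity component. In \emph{Applied Nonlinear Analysis}, Kluwer/Plenum, 391--402.

OpenAI (2026) Finite time blowup for the Euler equation. Preprint.

Wolibner, W. (1933) Un th\'eor\`eme sur l'existence du mouvement plan d'un fluide parfait, homog\`ene, incompressible, pendant un temps infiniment long. \emph{Math. Z.} \textbf{37}, 698--726.

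Young, L. C. (1936) An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.} \textbf{67}, 251--282.

Zheng, F. (2026) Finite-time blowup of the Euler equation without forcing. arXiv:2610.02509.
}

\end{document}
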